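\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline{s}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the optimal regularity of hairs for Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
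Comd\"uhr proved that the hairs of a Zorich map are $C^1$ if the bi-Lipschitz map $h$ defining it has a H\"older continuous derivative. We determine how much of the regularity of $h$ passes to the hairs. They are always locally bi-Lipschitz, and they are $C^p$ whenever $h$ is, for $1\le p\le\infty$. If $h$ is real analytic, the hairs are quasianalytic but, apart from trivial cases, nowhere analytic. The $n$-th root of their $n$-th derivative is of order $n\log n\log\log n\cdots$, and we find the exact upper limit at every point. The same holds for the dynamic rays of all exponential maps. We also characterize the Denjoy--Carleman classes that the hairs inherit from $h$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{hair} in $\C$ or $\R^d$ is the image of $[0,\infty)$ under a continuous injection that tends to $\infty$. The image of $0$ is its \emph{endpoint}. By a theorem of Devaney and Krych \cite{DK84}, the Julia set of $\lambda e^z$ with $0<\lambda<1/e$ is a disjoint union of hairs. Similar curves, also called dynamic rays, exist for every $\lambda\neq0$; see \cite{SZ03}. Hairs may spiral at their endpoints (see \cite{Re03} for a criterion), so all regularity statements below refer to hairs with the endpoint removed. The basic result is due to Viana \cite{Vi88}.

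\begin{thmx}\label{A}
The hairs of $\lambda e^z$ are $C^\infty$ for every $\lambda\in\C\setminus\{0\}$.
\end{thmx}

Kisaka and Shishikura \cite{KS11} extended this to further entire functions, while Comd\"uhr \cite{Co18} found an entire function with nowhere differentiable hairs. Viana asked whether the hairs in Theorem~\ref{A} are analytic. Cui, Huang and Wang \cite{CHW26} recently gave the following answer.

\begin{thmx}\label{B}
Let $0<\lambda<1/e$. A hair of $\lambda e^z$ contains no analytic arc, unless some iterate maps it into the real axis.
\end{thmx}

Zorich maps are quasiregular analogues of the exponential map. Let $d\ge3$, write $x=(\tilde x,x_d)\in\R^{d-1}\times\R$, and let $e_d=(0,\dots,0,1)$. We use $|\cdot|$ for the Euclidean norm and put $\HH_{\ge c}=\{x_d\ge c\}$ and $\HH_{>c}=\{x_d>c\}$. Let $h$ be a bi-Lipschitz map of $Q=[-1,1]^{d-1}$ onto the hemisphere $\{x\in\HH_{\geq 0}:|x|=1\}$. Define
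\[
F(x)=e^{x_d}h(\tilde x)\qquad\text{for } x\in Q\times\R,
\]
and extend $F$ to $\R^d$ by reflecting in the faces of the beam in the domain and in $\{x_d=0\}$ in the range. Choose $\alpha\in(0,1)$ and $M_0<M$ with $M\ge1$ such that $\|DF\|\le\alpha$ almost everywhere in $\{x_d\le M_0\}$ and $\|(DF)^{-1}\|\le\alpha$ almost everywhere in $\HH_{\ge M}$. Our \emph{Zorich maps} are the maps
\[
f=F-ae_d,\qquad a\ge e^M-M_0 .
\]
Bergweiler \cite{Ber10} proved the following for $d=3$; for general $d$ see \cite{Co17}.

\begin{thmx}\label{C}
The map $f$ has an attracting fixed point, and the complement of its basin is an uncountable union of pairwise disjoint hairs.
\end{thmx}

The starting point of this paper is the main theorem of Comd\"uhr \cite{Co17}.

\begin{thmx}\label{D}
If $h$ is $C^1$ in $\inte Q$ and $Dh$ is H\"older continuous, then the hairs of $f$ are $C^1$.
\end{thmx}

It is suggested in \cite[Remark 2]{Co17} that there should be a version for higher derivatives. We show that no regularity is lost at any order, and that the H\"older condition is superfluous.

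Put $E(t)=e^t-1$. Each hair has a standard parametrization $g\colon[t_{\us},\infty)\to\R^d$, recalled in Section~\ref{prelim}, for which the last coordinate of $f^k(g(t))$ is $E^k(t)+o(1)$ when $t>t_{\us}$. All smoothness classes are understood locally.

\begin{thm}\label{T1}
Let $g$ parametrize a hair of a Zorich map.
\begin{enumerate}
\item The map $g$ is locally bi-Lipschitz on $(t_{\us},\infty)$.
\item If $h|_{\inte Q}$ is $C^p$ with $1\le p\le\infty$, or $C^{p,\beta}$ with $1\le p<\infty$ and $0<\beta\le1$, then so is $g$ on $(t_{\us},\infty)$, and $g'$ has no zeros.
\end{enumerate}
\end{thm}

Both parts are sharp; see Section~\ref{remarks}. The inheritance of regularity stops just short of analyticity. To say exactly where, define $\ell(x)=1$ for $0\le x\le1$ and $\ell(x)=x\,\ell(\log x)$ for $x>1$. Thus
\[
\ell(x)=x\cdot\log x\cdot\log\log x\cdots,
\]
where the product runs over the factors that exceed $1$. We shall see that
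\[
\mu(t)=\lim_{k\to\infty}\frac{(E^k)'(t)}{\ell(E^k(t))}
\]
is a positive continuous function of $t>0$. A hair is called \emph{trivial} if some iterate of $f$ maps it into the $x_d$-axis. A parametrization is \emph{regular} if its derivative has no zeros.

\begin{thm}\label{T2}
Let $h|_{\inte Q}$ be real analytic and let $g$ parametrize a hair.
\begin{enumerate}
\item For each compact interval $I\subset(t_{\us},\infty)$ there is $C$ such that $|g^{(n)}|\le(C\ell(n))^n$ on $I$ for all $n\ge1$.
\item If the hair is not trivial, then for every $t>t_{\us}$
\begin{equation}\label{exact}
\limsup_{n\to\infty}\frac{|g^{(n)}(t)|^{1/n}}{\ell(n)}=\frac{2}{\pi e}\,\mu(t).
\end{equation}
For any other $C^\infty$ parametrization $\gamma$ of the hair near $g(t)$ with $\gamma(t)=g(t)$ and $\gamma'(t)=g'(t)$, the corresponding upper limit is at least as large.
\item A trivial hair is a real analytic curve.
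\end{enumerate}
\end{thm}

The right-hand side of \eqref{exact} does not depend on $h$, $a$, $d$ or the hair. Since $\ell(n)/n\to\infty$, the Taylor series of any regular $C^\infty$ parametrization of a non-trivial hair diverges at every point.

On the other hand, $\sum1/\ell(n)=\infty$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho83}, the class of functions in (1) is therefore \emph{quasianalytic}: its members are determined by their Taylor series at one point. For example, if $\varphi$ is real analytic near the hair, then $\varphi\circ g$ either vanishes identically or has only isolated zeros of finite order in $(t_{\us},\infty)$.

The classes between $C^\infty$ and the analytic class can be treated completely. A \emph{weight sequence} is a positive sequence $W=(W_n)_{n\ge0}$ with $W_0=W_1=1$ and $W_n^2\le W_{n-1}W_{n+1}$. A smooth map $\varphi$ is of class $C^W$ if, locally, $\|D^n\varphi\|\le C^{n+1}n!\,W_n$ for all $n$.

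\begin{thm}\label{T3}
For a weight sequence $W$ the following are equivalent.
\begin{enumerate}
\item For every Zorich map with $h|_{\inte Q}$ of class $C^W$, all hairs locally admit regular parametrizations of class $C^W$.
\item $\inf_{n\ge1}W_n^{1/n}/\ell(\log n)>0$.
\end{enumerate}
If \textup{(2)} holds and $h|_{\inte Q}$ is of class $C^W$, then $g$ itself is of class $C^W$ on $(t_{\us},\infty)$.
\end{thm}

Thus all Gevrey classes of order greater than $1$ are inherited, and the class in Theorem~\ref{T2}(1) is the smallest inherited one. Our proofs also work in the plane, where they sharpen Theorems~\ref{A} and~\ref{B} and remove the restriction on $\lambda$ in the latter.

\begin{cor}\label{Cor}
The conclusions of Theorem~\ref{T2} hold for the dynamic rays of $\lambda e^z$, parametrized as in \cite{SZ03}, for every $\lambda\in\C\setminus\{0\}$. Here a ray is trivial if $\lambda>0$ and some iterate maps it into the real axis.
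\end{cor}

As in \cite{Vi88,SZ03,Ber10,Co17}, we approximate a hair by preimages of straight lines. The lower bounds come from the three circles theorem. The related idea of spreading smallness by the two-constants theorem is used in \cite{CHW26}, in combination with complex conjugation and the density of the attracting basin, neither of which is used here. Quasianalytic classes defined by iterated logarithms go back to Denjoy. \'Ecalle's extension of these classes, the cohesive functions, appears in his work on iteration and conjugacy of real germs at infinity \cite{Ec}.

\section{Preliminaries}\label{prelim}

The map $F$ sends $\inte Q\times\R$ bijectively onto $\HH_{>0}$, with inverse
\[
F^{-1}(y)=\bigl(h^{-1}(y/|y|),\log|y|\bigr).
\]
This inverse is locally bi-Lipschitz. The classes $C^p$, $C^{p,\beta}$ (with $p\geq1$) and $C^W$ are closed under products and composition and satisfy the inverse function theorem; for $C^W$ see \cite{Ko79} and \cite[\S4]{BM04}. Hence $F^{-1}$ belongs to any of these classes if $h|_{\inte Q}$ does. The analytic class is the case $W_n=1$.

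Let $S$ be the set of $r\in\Z^{d-1}$ with even coordinate sum. For $r\in S$ let $\Theta_r$ be the map that multiplies $x_j$ by $(-1)^{r_j}$ for $j\le d-1$; it acts on both $\R^{d-1}$ and $\R^d$. Then
\[
\Lambda^r(x)=(2r,0)+\Theta_rF^{-1}(x+ae_d)
\]
is a branch of $f^{-1}$ on $\HH_{>-a}$. (The isometry $\Theta_r$ is suppressed in \cite{Ber10,Co17}, where it does not affect the estimates.)

We use the following facts from \cite[\S\S2--3]{Ber10} and \cite[\S2]{Co17}. Each $\Lambda^r$ maps $\HH_{\ge M}$ into itself and is $\alpha$-Lipschitz there. A sequence $\us=(s_k)_{k\ge0}$ in $S$ is \emph{admissible} if $|s_k|=O(E^k(t))$ for some $t>0$, and $t_{\us}$ is the infimum of these $t$. With $L_k=\Lambda^{s_k}$, the limit
\begin{equation}\label{gdef}
g(t)=\lim_{m\to\infty}(L_0\circ\dots\circ L_m)\bigl((E^{m+1}(t)+M)e_d\bigr)
\end{equation}
exists locally uniformly on $(t_{\us},\infty)$. It extends to a homeomorphism of $[t_{\us},\infty)$ onto a hair, and every hair arises in this way. Finally, $E^k(t')/E^k(t)\to0$ for $0<t'<t$.

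From now on we fix an admissible $\us$ and a compact interval $I\subset(t_{\us},\infty)$. \emph{All estimates are uniform in $t\in I$}, and $C$ denotes constants whose value may change. Let $v=h^{-1}(e_d)\in\inte Q$ and put
\begin{gather*}
u_k=E^k,\qquad \eps_k=e^{-u_k},\qquad v_k=2s_k+\Theta_{s_k}v,\\
z_k=(v_k,u_k),\qquad b_k=(v_{k+1},a-1).
\end{gather*}
Here $u_k$, $\eps_k$ and $z_k$ are entire functions of the parameter. For large $m$ and $k\le m$ define, on a neighbourhood of $I$,
\[
g_m=L_0\circ\dots\circ L_{m-1}\circ z_m,\qquad \eta_{k,m}=f^k\circ g_m-z_k,\qquad\eta_k=f^k\circ g-z_k .
\]
We have $L_m((u_{m+1}+M)e_d)=(v_m,\log(u_{m+1}+M+a))=z_m+o(1)$. Since the $L_j$ are contractions, \eqref{gdef} shows that $g_m\to g$, and hence $\eta_{k,m}\to\eta_k$, uniformly on $I$. With $\Psi_k=L_0\circ\dots\circ L_{k-1}$ we have
\begin{equation}\label{pull}
g=\Psi_k\circ(z_k+\eta_k),\qquad g_m=\Psi_k\circ(z_k+\eta_{k,m}).
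\end{equation}

The $\eta_{k,m}$ satisfy a recursion which involves only the map
\[
\Phi(y)=F^{-1}(e_d+y)-(v,0).
\]
Note that $\Phi(0)=0$.

\begin{lem}\label{rec}
We have $\eta_{m,m}=0$, and for $k<m$
\begin{equation}\label{recursion}
\eta_{k,m}=\Theta_{s_k}\Phi\bigl(\eps_k(b_k+\eta_{k+1,m})\bigr).
\end{equation}
If the hair is not trivial, then $v_k\ne0$ for infinitely many $k$.
\end{lem}

\begin{proof}
Since $u_{k+1}=e^{u_k}-1$, we have $z_{k+1}+\eta+ae_d=e^{u_k}(e_d+\eps_k(b_k+\eta))$. Together with $F^{-1}(e^uy)=F^{-1}(y)+ue_d$ this gives
\[
L_k(z_{k+1}+\eta)=z_k+\Theta_{s_k}\Phi(\eps_k(b_k+\eta)),
\]
and \eqref{recursion} follows. The map $\Phi$ preserves the $x_d$-axis. So if $v_j=0$ for all $j\ge k$, then $\eta_{k,m}$, and hence $f^k\circ g$, takes its values in this axis.
\end{proof}

We put $\nu_0=1$ and $\nu_n=\ell(\log n)=\ell(n)/n$ for $n\ge1$. For $k\ge1$ and $t\in I$ let
\[
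\sigma_k=\sigma_k(t)=\frac1{u_{k-1}'(t)},\qquad \cD_k(t,\rho)=\{\tau\in\C:|\tau-t|\le\rho\sigma_k\}.
\]
Since $u_k'=\prod_{j<k}e^{u_j}$, we have $\sigma_k\le1$, the discs $\cD_k(t,\rho)$ decrease with $k$, and $\sigma_{k+1}/\sigma_k\to0$. In estimates, $u_k$ and $\mu$ without an argument are evaluated at $t$.

\begin{lem}\label{ell}
The function $\ell$ is continuous and nondecreasing, $\sum1/\ell(n)=\infty$, and
\begin{equation}\label{slow}
\ell(y)/\ell(x)\le(y/x)^2\qquad\text{for }0<x\le y.
\end{equation}
The sequence $u_k'/\ell(u_k)$ increases, locally uniformly on $(0,\infty)$, to a positive continuous limit $\mu$, and
\begin{equation}\label{sigma}
1/\sigma_k\sim\mu\,\ell(\log u_k)\qquad\text{as }k\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Continuity and monotonicity are clear. The substitution $x=e^y$ shows that $1/\ell$ has integral $1$ over each of $[0,1],[1,e],[e,e^e],\dots$, so the series diverges.

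Outside a discrete set, $q(x)=x\ell'(x)/\ell(x)$ is $0$ on $(0,1)$ and satisfies $q(x)=1+q(\log x)/\log x$ for $x>1$. Thus $q=1$ on $(1,e)$ and $q\le2$ on $(e,e^e)$. By induction $q\le1+2/e$ beyond $e^e$. This proves \eqref{slow}.

The quotient of two consecutive terms of $u_k'/\ell(u_k)$ is
\[
\frac{e^{u_k}\ell(u_k)}{\ell(u_{k+1})}=\frac{\ell(u_{k+1}+1)}{\ell(u_{k+1})}\in\bigl[1,(1+1/u_{k+1})^2\bigr].
\]
As $\sum1/u_k$ converges locally uniformly, so does the sequence. Finally, \eqref{sigma} follows from \eqref{slow} and $u_{k-1}\sim\log u_k$.
\end{proof}

In particular, $u_k'\le\mu u_k^2$ for large $k$, and $1/\sigma_k=O((\log u_k)^2)$. Also $\nu_n/\nu_j\le n/j$ for $1\le j\le n$. Hence the weight sequence $W^*_n=\nu_1\cdots\nu_n$ satisfies $(\nu_n/e)^n\le W_n^*\le\nu_n^n$, and the class in Theorem~\ref{T2}(1) is $C^{W^*}$.

\begin{lem}\label{disc}
\begin{enumerate}
\item As $k\to\infty$ we have, uniformly for $\zeta$ in bounded subsets of $\C$,
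\[
u_{k-1}(t+\sigma_k\zeta)=u_{k-1}+\zeta+o(1),\qquad u_k(t+\sigma_k\zeta)=(e^\zeta+o(1))u_k .
\]
\item For $0<\rho<\pi/2$ there is $c>0$ such that, for large $k$,
\[
(1+|b_k|)\,|\eps_k(\tau)|\le e^{-3cu_k}\qquad\text{for }\tau\in\cD_k(t,\rho).
\]
\item Let $c>0$ and $\theta>1$. If $k$ is large, then $\sigma_k^{-n}e^{-cu_k}\le(\theta\mu\nu_n)^n$ for all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $w\mapsto\log(1+w)$ is a univalent self-map of the right half-plane. So its $(k-1)$-st iterate $\varphi$ is univalent in the disc with centre and radius $u=u_{k-1}(t)$, and $\varphi(u)=t$, $\varphi'(u)=\sigma_k$. By Koebe's distortion theorem,
\[
(\varphi(u+w)-t)/\sigma_k=w+O(|w|^2/u)\qquad\text{for }|w|\le u/2.
\]
Inverting gives the first formula. The second follows from $u_k+1=e^{u_{k-1}}$.

(2) Put $c=\frac15e^{-\rho}\cos\rho$. By (1), $\re u_k(\tau)\ge4cu_k$ on $\cD_k(t,\rho)$ for large $k$. Choose $t'$ with $t_{\us}<t'<\min I$. Then $|b_k|=O(E^{k+1}(t'))$, so $\log(1+|b_k|)\le E^k(t')+C=o(u_k)$.

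(3) For fixed $n$ the left-hand side tends to $0$ as $k\to\infty$. We may thus assume $\log n\ge2/c$. By \eqref{sigma}, $1/\sigma_k\le\theta\mu\,\ell(\log u_k)$ for large $k$. This suffices if $u_k\le n$. If $u_k>n$, then \eqref{slow} gives
\[
\Bigl(\frac{\ell(\log u_k)}{\ell(\log n)}\Bigr)^n\le\Bigl(1+\frac{\log(u_k/n)}{\log n}\Bigr)^{2n}\le\exp\frac{2u_k}{\log n}\le e^{cu_k}.\qedhere
\]
\end{proof}

Cauchy's inequalities on $\cD_k(t,1)$, with parts (2) and (3), give $c,C>0$ such that for large $k$
\begin{equation}\label{epsder}
(1+|b_k|)\frac{|\eps_k^{(n)}(t)|}{n!}\le e^{-2cu_k}(C\nu_n)^n\qquad\text{for all }n\ge0 .
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{S3}

We do not compare the derivatives of consecutive approximations. Instead we show that the recursion \eqref{recursion} preserves a ball in a suitable function space.

\begin{lem}\label{ball}
Let $\|\cdot\|_*$ be a norm on a space of continuous functions on $I$ with values in $\R$ or $\R^d$. Suppose that it is invariant under orthogonal maps of $\R^d$, that $\|b\|_*=|b|$ for constants $b$, and that its closed balls are closed under uniform convergence. Suppose also that, for some $C,\delta>0$,
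\begin{enumerate}
\item[(a)] $\|\eps y\|_*\le C\|\eps\|_*\|y\|_*$ for scalar $\eps$;
\item[(b)] $\|\Phi\circ y\|_*\le C\|y\|_*$ whenever $\|y\|_*\le\delta$;
\item[(c)] $(1+|b_k|)\|\eps_k\|_*\to0$.
\end{enumerate}
Then $\eta_k$ belongs to the space for large $k$, and $\|\eta_k\|_*\to0$.
\end{lem}

\begin{proof}
Put $\delta_k=C^2(1+|b_k|)\|\eps_k\|_*$. For large $k$ we have $\delta_k\le\min\{1,C\delta\}$. Then $\|\eta\|_*\le1$ implies $\|\Theta_{s_k}\Phi(\eps_k(b_k+\eta))\|_*\le\delta_k$. Downward induction on $k$ in \eqref{recursion} gives $\|\eta_{k,m}\|_*\le\delta_k$ for all large $k$ and all $m\ge k$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to consider finite $p$. For (1) take $p=0$ and $\omega(x)=x$. For (2) take $\omega(x)=x+\omega_0(x)$, where $\omega_0$ is the modulus of continuity of $D^p\Phi$ on the ball $|y|\le\frac12$. In the H\"older case $\omega(x)=O(x^\beta)$ as $x\to0$. Put
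\[
[y]=\sup_{t\ne t'}\frac{|y(t)-y(t')|}{\omega(|t-t'|)},\qquad\|y\|_*=\sum_{n=0}^p\sup_I|y^{(n)}|+[y^{(p)}].
\]
In all cases $y$ is Lipschitz with constant at most $\|y\|_*$, and $[y^{(n)}]\le\|y\|_*$ for $n\le p$. Closed balls are closed under uniform convergence by the Arzel\`a--Ascoli theorem. Condition (a) is Leibniz' rule, and (c) follows from \eqref{epsder} for $n\le p+1$.

To check (b), let $\|y\|_*\le\frac12$. Since $\Phi$ is Lipschitz on the ball and $\Phi(0)=0$, we have $\sup|\Phi\circ y|+[\Phi\circ y]\le C\|y\|_*$. For $1\le n\le p$, the derivative $(\Phi\circ y)^{(n)}$ is a sum of terms
\[
D^j\Phi(y)\bigl(y^{(n_1)},\dots,y^{(n_j)}\bigr),\qquad 1\le j\le p,\quad 1\le n_i\le p .
\]
As $y$ is $1$-Lipschitz, both $\sup\|D^j\Phi\circ y\|$ and $[D^j\Phi\circ y]$ are bounded by a constant. Each term contains at least one derivative of $y$, so its supremum and its seminorm are at most $C\|y\|_*$. This proves (b).

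By Lemma~\ref{ball} we can fix $k$ with $\|\eta_k\|_*\le\frac12$. Since $u_k'\ge1$, the curve $z_k+\eta_k$ is bi-Lipschitz on $I$, and it has the required regularity. The map $\Psi_k$ is locally bi-Lipschitz and as regular as $h|_{\inte Q}$. The theorem now follows from \eqref{pull}, because the derivative of a locally bi-Lipschitz $C^1$ curve has no zeros.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $h|_{\inte Q}$ is real analytic. Part (3) of the theorem is immediate, since a trivial hair is the image of a piece of the $x_d$-axis under one of the analytic diffeomorphisms $\Psi_k$.

Write $\Phi=(\tilde\Phi,\Phi_d)$. Then $\tilde\Phi(y)=\psi(\tilde y/(1+y_d))$, where $\psi(w)=\tilde\Phi(w,0)$ is analytic and bi-Lipschitz near $0$, with $\psi(0)=0$. In particular, $D\psi(0)$ is invertible. So there are $K\ge1$ and $\delta\in(0,1)$ with the following properties. The map $h$ extends holomorphically to the closed ball of radius $\delta$ about $v$ in $\C^{d-1}$. The map $\Phi$ extends holomorphically to the ball $|y|\le\delta$ in $\C^d$, is $K$-Lipschitz there, and satisfies
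\begin{equation}\label{transv}
|\tilde\Phi(y)|\ge|\tilde y|/K\qquad\text{for }|y|\le\delta.
\end{equation}

The next lemma bounds the distance between consecutive complexified approximations from both sides. The lower bound allows different parameters on the two curves, which is what will make our results independent of the parametrization.

\begin{lem}\label{holo}
Let $0<\rho<\pi/2$. There is $c>0$ such that, for large $m$, the curves $g_m$ and $g_{m+1}$ extend to uniformly bounded holomorphic maps on $\cD_m(t,\rho)$, and $\Delta_m=g_{m+1}-g_m$ satisfies
\begin{equation}\label{upper}
|\Delta_m(\tau)|\le e^{-2cu_m}\qquad\text{for }\tau\in\cD_m(t,\rho).
\end{equation}
If moreover $v_{m+1}\neq0$, then
\begin{equation}\label{lower}
|g_{m+1}(\tau)-g_m(\tau')|\ge u_m^{-4}\,|\eps_m(\tau)|\qquad\text{for all }\tau,\tau'\in\cD_m(t,\rho).
\end{equation}
\end{lem}

\begin{proof}
Write $\cD_j=\cD_j(t,\rho)$ and take $c$ from Lemma~\ref{disc}(2). Fix $k$ so large that for all $j\ge k$ the estimate of that lemma holds, $Ke^{-3cu_j}\le\delta$, and $|u_j(\tau)-u_j|\le2$ on $\cD_{j+1}$.

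For $\tau\in\cD_j$, the map $\eta\mapsto\Theta_{s_j}\Phi(\eps_j(\tau)(b_j+\eta))$ is $1$-Lipschitz on the closed unit ball of $\C^d$ and maps it into the ball of radius $Ke^{-3cu_j}$. The discs $\cD_j$ are nested. So \eqref{recursion} extends $\eta_{j,m}$ and $\eta_{j,m+1}$ holomorphically to $\cD_m$ for $k\le j\le m$, with norm at most $\delta$, and
\begin{equation}\label{etadiff}
|\eta_{k,m+1}-\eta_{k,m}|\le|\eta_{m,m+1}|\le Ke^{-3cu_m}\qquad\text{on }\cD_m .
\end{equation}

We claim that $z_k+\eta_{k,m}$ and $z_k+\eta_{k,m+1}$ map $\cD_m$ into an arbitrarily small ball about $f^k(g(t))$ once $m$ is large. Indeed, by \eqref{etadiff} both are uniformly close on $\cD_m$ to $z_k+\eta_{k,m_0}$ if $m_0$ is large and $m\geq m_0$. Likewise $f^k(g(t))$ is close to the value of this function at $t$. For fixed $m_0$ the function is bounded on $\cD_{m_0}$, so its oscillation on $\cD_m$ tends to $0$. This proves the claim.

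By compactness, $\Psi_k$ extends to a holomorphic bi-Lipschitz map on a complex ball about $f^k(g(t))$, with radius and constants independent of $t\in I$. Hence \eqref{pull} and \eqref{etadiff} give the extensions and \eqref{upper}.

For \eqref{lower} put $x^j=(z_j+\eta_{j,m+1})(\tau)$ and $y^j=(z_j+\eta_{j,m})(\tau')$, where $k\le j\le m$. If $j<m$, both points lie in the convex set
\[
V_j=\{x\in\C^d:|\tilde x-v_j|\le\delta,\ \re x_d\le u_j+3\}.
\]
On $V_j$ the map $f$ has the holomorphic extension
\[
f_j(x)=e^{x_d}h\bigl(v+\Theta_{s_j}(\tilde x-v_j)\bigr)-ae_d,
\]
which is Lipschitz with constant $Ce^{u_j}$. We have $f_j(x^j)=x^{j+1}$ and $f_j(y^j)=y^{j+1}$ for real parameters, and hence for all parameters by the identity theorem. Therefore
\[
|x^m-y^m|\le C^mu_m'\,|x^k-y^k|\le C^{m+1}u_m'\,|g_{m+1}(\tau)-g_m(\tau')| .
\]
On the other hand, $\tilde y^m=v_m$, so \eqref{transv} gives
\[
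|x^m-y^m|\ge|\tilde\Phi(\eps_m(\tau)b_m)|\ge|\eps_m(\tau)|\,|v_{m+1}|/K .
\]
The non-zero $v_{m+1}$ are bounded away from $0$. Since $u_m'\le\mu u_m^2$ and $C^m=o(u_m)$, we obtain \eqref{lower}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
Let $0<\rho<\pi/2$ and $\theta>1$. By \eqref{upper}, Cauchy's inequalities and Lemma~\ref{disc}(3), there is $m_0$ such that
\begin{equation}\label{Deltader}
\frac{|\Delta_m^{(n)}(t)|}{n!}\le(\rho\sigma_m)^{-n}e^{-2cu_m}\le e^{-cu_m}\Bigl(\frac{\theta\mu\nu_n}{\rho}\Bigr)^n
\end{equation}
for $m\ge m_0$ and $n\ge1$. Thus $g=g_{m_0}+\sum_{m\ge m_0}\Delta_m$ converges in $C^\infty(I)$. As $g_{m_0}$ is analytic,
\[
\frac{|g^{(n)}(t)|}{n!}\le C^{n+1}+C\Bigl(\frac{\theta\mu\nu_n}{\rho}\Bigr)^n .
\]
This proves (1). We have $\nu_n\to\infty$ and $(n!)^{1/n}\nu_n\sim\ell(n)/e$. Letting $\theta\to1$ and $\rho\to\pi/2$ therefore gives the inequality ``$\le$'' in \eqref{exact}.
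\end{proof}

The lower bounds in Theorems~\ref{T2} and~\ref{T3} both come from the following proposition. It says that Taylor polynomials of high degree of a parametrization of the hair cannot be almost linear on a disc essentially larger than $\cD_m(t,\pi/2)$.

\begin{prop}\label{key}
Let $m$ run through an infinite set of integers with $v_{m+1}\ne0$, and let $t_m\to t_*>t_{\us}$. Put $U=u_m(t_m)$ and $\sigma=\sigma_m(t_m)$, and let $N=N_m$ be integers with $N\sim U\log U$. Let $\gamma$ be a $C^\infty$ parametrization of the hair near $g(t_*)$ with $\gamma(t_*)=g(t_*)$ and $\gamma'(t_*)=g'(t_*)$. Define $\tau_m\to t_*$ by $\gamma(\tau_m)=g(t_m)$. Then there is no $R>\pi/2$ such that
\begin{equation}\label{small}
\sum_{n=2}^{N}\frac{|\gamma^{(n)}(\tau_m)|}{n!}\,\sigma^{n-1}R^n\to0\qquad\text{as }m\to\infty.
\end{equation}
\end{prop}

\begin{proof}
Suppose that \eqref{small} holds with $R>\pi/2$. Let $I$ contain $t_*$ in its interior; $u_j$ and $\sigma_j$ are now evaluated at $t_m$. By Theorem~\ref{T1}, $g'(t_*)\neq0$. We apply a fixed similarity to all curves so that $g'(t_*)=e_d$. This changes \eqref{upper} and \eqref{lower} only by a constant factor. Define
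\begin{align*}
A_m(\zeta)&=\frac{g_m(t_m+\sigma\zeta)-g(t_m)}{\sigma},&
B_m(\zeta)&=\frac{g_{m+1}(t_m+\sigma\zeta)-g(t_m)}{\sigma},\\
G_m(\zeta)&=\sum_{n=1}^N\frac{g^{(n)}(t_m)}{n!}\sigma^{n-1}\zeta^n,&
P_m(\zeta)&=\sum_{n=1}^N\frac{\gamma^{(n)}(\tau_m)}{n!}\sigma^{n-1}\zeta^n .
\end{align*}
Let $\D_\rho=\{|\zeta|<\rho\}$. Convergence in $\D_\rho$ means that on each compact subset the functions are holomorphic for large $m$ and converge uniformly. We call a sequence of functions \emph{negligible} if on each compact subset of $\D_{\pi/2}$ it is $O(e^{-qU})$ for every $q>0$. Recall that $1/\sigma=O((\log U)^2)$.

\smallskip
\noindent\textbf{1. The curves $P_m$ and $A_m$ converge to $\zeta e_d$ in $\D_R$, and $B_m$ does so in $\D_{\pi/2}$.}

For $P_m$ this is \eqref{small}. Next, \eqref{upper} with $\rho=1$ gives $|\Delta_j''|\le C\sigma_j^{-2}e^{-2cu_j}$ on $\cD_j(t_m,\frac12)$, and these bounds are summable. So $g_m''$ is uniformly bounded on $\cD_{m-1}(t_m,\frac12)$, a disc whose radius is much larger than $\sigma$. Moreover, $g_m'(t_m)\to e_d$, and $g_m(t_m)-g(t_m)=o(\sigma)$ by \eqref{upper}. This gives the claim for $A_m$. The claim for $B_m$ follows from \eqref{upper}.

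\smallskip
\noindent\textbf{2. The sequence $G_m-B_m$ is negligible.}

Let $\rho<\rho'<\pi/2$. On $\D_\rho$, the curve $B_m$ differs from its Taylor polynomial of degree $N$ by $O((\rho/\rho')^N)$. This is negligible because $N/U\to\infty$.

Since $g-g_{m+1}=\sum_{j>m}\Delta_j$, Cauchy's inequalities on $\cD_j(t_m,1)$ show that the Taylor coefficients of $G_m-B_m$ of orders $0,\dots,N$ are at most
\[
\frac C\sigma\sum_{j>m}\sigma_j^{-N}e^{-2cu_j}.
\]
For large $m$ and $j>m$ we have $N\le u_{j-1}^2$ and $\log(1/\sigma_j)\le u_{j-1}$. Hence $N\log(1/\sigma_j)\le u_{j-1}^3=o(u_j)$, and the coefficients are at most $e^{-cu_{m+1}}$. Their total contribution on $\D_{\pi/2}$ is at most $(N+1)2^Ne^{-cu_{m+1}}$, which is negligible since $u_{m+1}=e^U-1$. In particular, $G_m\to\zeta e_d$ in $\D_{\pi/2}$.

\smallskip
\noindent\textbf{3. Passing to graphs.}

Suppose that $X_m=(\tilde X_m,X_{m,d})\to\zeta e_d$ in $\D_\rho$. Then $X_{m,d}$ has an inverse which converges to the identity in $\D_\rho$, and
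\[
X_m^\flat=\tilde X_m\circ X_{m,d}^{-1}
\]
converges to $0$ in $\D_\rho$, together with its derivative. Let $Y_m$ be a second such sequence and $w=X_{m,d}(\zeta)$. Then
\[
X_m^\flat(w)-Y_m^\flat(w)=\tilde X_m(\zeta)-\tilde Y_m(\zeta)+Y_m^\flat(Y_{m,d}(\zeta))-Y_m^\flat(X_{m,d}(\zeta)).
\]
So on compact subsets, for large $m$,
\begin{equation}\label{graph}
|X_m^\flat(w)-Y_m^\flat(w)|\le2|X_m(\zeta)-Y_m(\zeta)|.
\end{equation}
By Step 2, $G_m^\flat-B_m^\flat$ is therefore negligible.

The polynomials $P_m$ and $G_m$ are the $N$-jets at $0$ of two regular parametrizations of the same smooth curve, namely the translated and rescaled hair. Hence $P_m^\flat$ and $G_m^\flat$ both have the same $N$-jet at $0$ as the function whose graph is this curve. Their difference thus vanishes at $0$ to order $N+1$, and it is locally uniformly bounded in $\D_{\pi/2}$. By the Schwarz lemma it is negligible. Consequently
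\[
Z_m=P_m^\flat-A_m^\flat
\]
converges to $0$ in the \emph{larger} disc $\D_R$, and $Z_m-(B_m^\flat-A_m^\flat)$ is negligible.

\smallskip
\noindent\textbf{4. Three circles.}

By \eqref{graph} and \eqref{upper} with $\rho=3/2$, there is $c_1>0$ such that $|Z_m(w)|\le e^{-c_1U}$ for $|w|\le1$ and large $m$. Fix $R'\in(\pi/2,R)$. Then $|Z_m(w)|\le1$ for $|w|\le R'$ and large $m$. The three circles theorem, applied to each coordinate, yields $c_2>0$ such that
\begin{equation}\label{three}
|Z_m(w)|\le e^{-c_2U}\qquad\text{for }|w|\le\pi/2\text{ and large }m .
\end{equation}

Choose $\rho\in(0,\pi/2)$ with $\cos\rho<c_2$. Put $w_m=B_{m,d}(i\rho)$ and $\zeta_m=A_{m,d}^{-1}(w_m)$. Both tend to $i\rho$. We apply \eqref{lower} with a radius in $(\rho,\pi/2)$, and then Lemma~\ref{disc}(1), to obtain
\begin{align*}
|B_m^\flat(w_m)-A_m^\flat(w_m)|&=|B_m(i\rho)-A_m(\zeta_m)|\\
&\ge\frac{|\eps_m(t_m+i\rho\sigma)|}{C\sigma U^4}=e^{-(\cos\rho+o(1))U}.
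\end{align*}
By Step 3 the same lower bound holds for $|Z_m(w_m)|$. This contradicts \eqref{three}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T2}]
Let the hair be non-trivial and let $\gamma$ be as in the theorem; the case $\gamma=g$ is included. Suppose that
\[
\limsup_{n\to\infty}\frac{|\gamma^{(n)}(t)|^{1/n}}{\ell(n)}<\frac{2\mu}{\pi e}.
\]
Then there are $R>\pi/2$ and $q\in(0,1)$ with $|\gamma^{(n)}(t)|/n!\le C(q\mu\nu_n/R)^n$ for all $n\ge1$. By Lemma~\ref{rec}, Proposition~\ref{key} applies with $t_m=\tau_m=t_*=t$ and $N=\lfloor U\log U\rfloor$.

Since $\log N\sim\log U$, \eqref{slow} and \eqref{sigma} give $\mu\sigma\nu_N\to1$. For $2\le n\le N$, the $n$-th term in \eqref{small} is at most
\[
C\mu\nu_n\,q^n(\mu\sigma\nu_n)^{n-1}.
\]
This tends to $0$ for fixed $n$. It is at most $C\mu\nu_nq^{n/2}$ as soon as $\mu\sigma\nu_N\le q^{-1/2}$. By dominated convergence \eqref{small} holds, a contradiction.
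\end{proof}

\section{Proof of Theorem \ref{T3}}

The convexity of $\log W_n$ and $W_0=W_1=1$ imply that $W_n\ge1$, that $W_n^{1/(n-1)}$ is nondecreasing for $n\ge2$, and that
\begin{equation}\label{W}
W_iW_j\le W_{i+j},\qquad W_jW_{n_1}\cdots W_{n_j}\le W_{n_1+\dots+n_j}\quad(n_1,\dots,n_j\ge1).
\end{equation}
The last inequality follows by applying the first one to the logarithmically convex sequence $(W_{n+1})_{n\ge0}$.

\begin{proof}[Proof that \textup{(2)} implies \textup{(1)}]
Let $h|_{\inte Q}$ be of class $C^W$. We apply Lemma~\ref{ball} with
\[
\|y\|_*=\sup_{t\in I}\sum_{n=0}^\infty\frac{|y^{(n)}(t)|}{n!\,W_n}\,\xi^n,
\]
where $\xi>0$ is small. Closed balls are closed under uniform convergence by the Arzel\`a--Ascoli theorem and Fatou's lemma. Condition (a) follows from Leibniz' rule and \eqref{W}. By (2) we can choose $\xi$ so that $\sum(C\xi\nu_n)^n/W_n<\infty$, with $C$ from \eqref{epsder}. This gives (c).

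For (b) choose $B\ge1$ with $\|D^j\Phi\|\le B^jj!\,W_j$ on the ball $|y|\le\frac12$ for all $j\ge1$. Fa\`a di Bruno's formula reads
\[
\frac{(\Phi\circ y)^{(n)}}{n!}=\sum_{j\ge1}\ \sum_{\substack{n_1+\dots+n_j=n\\ n_i\ge1}}\frac{D^j\Phi(y)}{j!}\Bigl(\frac{y^{(n_1)}}{n_1!},\dots,\frac{y^{(n_j)}}{n_j!}\Bigr).
\]
Together with \eqref{W} it gives, for $\|y\|_*\le1/(2B)$,
\[
\|\Phi\circ y\|_*\le B\|y\|_*+\sum_{j\ge1}(B\|y\|_*)^j\le3B\|y\|_* .
\]
Thus $\eta_k$ is of class $C^W$ on $I$ for large $k$. By \eqref{pull} so is $g$, and $g$ is regular by Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)}]
Suppose that (2) fails. Then $W_N^{1/N}=o(\nu_N)$ along a sequence $N\to\infty$. As $\nu_N^{1/(N-1)}\to1$, we also have $W_N^{1/(N-1)}=o(\nu_N)$ along this sequence.

Take a Zorich map with $h|_{\inte Q}$ real analytic, and hence of class $C^W$; an example is given in Section~\ref{remarks}. Take a constant non-zero sequence $\us$, so that $v_k\ne0$ for all $k$. Let $I=[t',E(t')]$ with $t'>t_{\us}$. The intervals $u_m(I)$ cover $[t',\infty)$. So for each large $N$ of our sequence there are $m$ and $t_m\in I$ such that $U=u_m(t_m)$ satisfies $U\log U=N$. After passing to a subsequence, the $m$ are strictly increasing and $t_m\to t_*\in I$. By \eqref{slow} and \eqref{sigma}, $\sigma=\sigma_m(t_m)=O(1/\nu_N)$.

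If (1) holds, the hair has a regular parametrization $\gamma$ of class $C^W$ near $g(t_*)$. After an affine change of parameter it is normalized as in Proposition~\ref{key}. For $2\le n\le N$ we have $W_n\le W_N^{(n-1)/(N-1)}$. So for $R=2$ the sum in \eqref{small} is at most
\[
2C^2\sum_{n=2}^\infty\bigl(2C\sigma W_N^{1/(N-1)}\bigr)^{n-1},
\]
which tends to $0$. This contradicts Proposition~\ref{key}.
\end{proof}

\section{Remarks}\label{remarks}

\subsection*{Exponential maps}
We prove Corollary~\ref{Cor}. Write $\lambda=e^\kappa$. A translation conjugates $\lambda e^z$ to $f(z)=e^z+\kappa$. The dynamic ray with address $\us$ constructed in \cite{SZ03} is an injective curve $g$ on an open subinterval of $(t_{\us},\infty)$ such that, locally uniformly,
\[
\eta_k=f^k\circ g-z_k\to0,\qquad\text{where } z_k=u_k+2\pi is_k .
\]
For large $k$ we therefore have $\eta_k=\Phi(\eps_k(b_k+\eta_{k+1}))$ on $I$, with
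\[
\Phi(y)=\log(1+y),\qquad b_k=2\pi is_{k+1}-\kappa-1 .
\]
For large $k$ define $\eta_{k,m}$ by \eqref{recursion}, with the identity in place of $\Theta_{s_k}$. The maps in this recursion are strong contractions of the unit disc, so $\eta_{k,m}\to\eta_k$. Define $g_m$ by \eqref{pull}, where $k$ is large and $\Psi_k$ is the branch of $f^{-k}$ near the arc $f^k(g(I))$ that maps it to $g(I)$.

Now identify $x_2+ix_1\in\C$ with $(x_1,x_2)\in\R^2$, and put $h(x_1)=(\sin x_1,\cos x_1)$, $v=0$ and $v_k=2\pi s_k$. Sections~\ref{S3} and~\ref{S4} then apply with two changes. First, the additive constant in $f_j$ is $\kappa$. Second, in \eqref{lower} and Proposition~\ref{key} the role of $v_{m+1}$ is played by $\tilde b_m=2\pi s_{m+1}-\im\kappa$, whose non-zero values are again bounded away from $0$. Finally, $\tilde b_m=0$ for all large $m$ exactly if the ray is trivial. This proves the corollary.

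\subsection*{An analytic example}
For $x\in\inte Q$ put
\[
q(x)=\Bigl(\sum_{j=1}^{d-1}\frac1{1-x_j^2}\Bigr)^{-1},
\]
and let $q=0$ on $\partial Q$. The function $(\sum1/y_j)^{-1}$ is concave on the positive orthant and has partial derivatives in $(0,1]$. So $q$ is concave and Lipschitz on $Q$. Thus $\{(x,y):x\in Q,\ |y|\le q(x)\}$ is a convex body with $0$ in its interior, and the radial projection of its boundary onto the unit sphere is bi-Lipschitz. It follows that
\[
h_0(x)=\frac{(x,q(x))}{|(x,q(x))|}
\]
is a bi-Lipschitz map of $Q$ onto the hemisphere. It is real analytic in $\inte Q$, and $h_0(0)=e_d$.

\subsection*{Sharpness of Theorem \ref{T1}}
Let $\varphi\colon[-1,1]\to\R$ be $\frac12$-Lipschitz with $\varphi(0)=\varphi(\pm1)=0$. Put
\[
\chi(x)=(x_1+\varphi(x_1),x_2,\dots,x_{d-1}),\qquad h=h_0\circ\chi^{-1}.
\]
Then $h$ is bi-Lipschitz, $v=0$, and $h|_{\inte Q}$ is $C^p$ or $C^{p,\beta}$ if $\varphi$ is.

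Consider the hair with $s_1=(2,0,\dots,0)$ and $s_k=0$ for $k\ne1$. The map $f^2$ sends it into the $x_d$-axis, so $f$ sends it into the line $\{2s_1\}\times\R$. Its points therefore satisfy
\[
h(\tilde x)=\bigl(4e^{-x_d},0,\dots,0,\sqrt{1-16e^{-2x_d}}\,\bigr).
\]
Hence the hair is given, over an interval of the $x_d$-axis, by
\[
x_1=\psi_0(x_d)+\varphi(\psi_0(x_d)),\qquad x_2=\dots=x_{d-1}=0,
\]
where $\psi_0$ is real analytic with $\psi_0'<0$. This is the graph of a locally Lipschitz function, so in no regular parametrization is it smoother than $\varphi$.

Choosing $\varphi$ to be $C^1$ on no interval gives a hair without $C^1$ subarcs. In the same way, for $h$ in $C^p$ or $C^{p,\beta}$ with $p$ finite, a hair need not belong to any smaller H\"older class on any subarc.

\end{document}
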